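# Type-I Critical Scaling in Linearly Unstable Neutron Stars: A Proof for Flows with Shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spherical solutions of the Einstein–Euler equations that start near a neutron star with one unstable radial mode, and we prove the type-I scaling of their lifetime seen in simulations. The proof applies to finite-energy weak solutions for as long as they exist. It allows shocks, heating and ejected matter, and it assumes no bound on the density during the evolution. If a perturbation of size $\varepsilon$ has an unstable component $|z|\gg\varepsilon^2$, the star departs along its F-mode after a time $-\lambda^{-1}\ln|z|+\mathrm{const}$, where $\lambda$ is exactly the growth rate of that mode. Near the maximum mass we also determine the nonlinear stage. Subcritical stars migrate along an explicit $\mathrm{sech}^2$ orbit, while supercritical ones enter a $\mathrm{csch}^2$ runaway. The main new tool is a bound on how fast a small collapsing core can absorb baryons. We do not prove that the runaway ends in a black hole.

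## 1. Introduction

Since Choptuik's study of a massless scalar field [1], critical behaviour has been found at the threshold of black-hole formation for many kinds of matter (see [2] for a review). We are concerned here with type-I behaviour in neutron stars, where nearly-critical solutions linger close to an unstable equilibrium.

The evidence for it is numerical. It has been seen in driven collapse [3], in head-on collisions [4, 5] and in rotating magnetized stars [6]. Radice, Rezzolla and Kellerman [7] isolated the simplest case, a linearly unstable spherical star made of a $\Gamma=2$ ideal fluid. They measured a logarithmic escape time, identified the unstable mode with the fundamental F-mode, and followed the migration of subcritical models. They also conjectured that couplings among overtones sustain the metastable phase. The critical exponent has been compared numerically with the F-mode growth rate in [3] and, for hybrid stars, in [8].

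On the rigorous side, the linear theory of [9, 10] was put on a firm basis by Hadžić, Lin and Rein [11, 12]. Hao and Miao [13] proved nonlinear instability for smooth perturbations of dense hard-phase stars. For Newtonian gaseous stars, Jang [14] proved instability along the fastest mode, and Lin and Wu [15] obtained escape under an energy deficit or a cone condition. Chen and Lin [16] constructed the Newtonian unstable manifold and found the passage time along it. These nonlinear results all concern strong solutions and so exclude shocks.

Here we prove the scaling law in general relativity, for weak solutions and for a class of equations of state (EOS) containing that of [7]. We obtain the exponent, the additive constant, the exit profile, and the position of the threshold up to an error quadratic in the perturbation (Theorem 1). Near the maximum mass we derive the nonlinear migration as well (Theorem 2). To our knowledge neither result has been proved before. The method combines relative energy [17] with an ejection argument of the kind used by Nakanishi and Schlag for semilinear waves [18]. A further estimate, specific to general relativity, is needed at the centre.

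Section 2 recalls the scaling law and the obstacles to proving it. Section 3 describes the equations and the initial data, section 4 contains the results, and section 5 our conclusions. We set $c=G=1$ and $dV=4\pi r^2dr$, and $\|\cdot\|_p$ is the norm of $L^p(dV)$.

## 2. Type-I critical phenomena

A family of data labelled by $P$ shows type-I scaling at $P^\star$ if the time spent near the critical solution behaves as

$$\tau=-\lambda^{-1}\ln|P-P^\star|+\mathrm{const},\tag{1}$$

with the same $\lambda$ for all families that approach that solution. The usual explanation [2] linearizes the equations and discards all modes except the growing one. For a star this argument has three gaps.

First, the overtones do not decay in linear theory, and near the threshold they can be much larger than the growing mode. Second, they can steepen into shocks, and at the surface the density perturbation need not be small compared with the density.

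Third, conservation laws do not control the centre. Zel'dovich [19] pointed out that a small core can be made to collapse at an arbitrarily small cost in energy. A ball of radius $\delta$ has mass below $\delta/2$, but its proper volume is unbounded as $2m/r\to1$, so it can hold any number of baryons. We will show that the evolution equations limit the rate at which this can happen.

## 3. Mathematical setup

We use polar-areal coordinates,

$$ds^2=-\alpha^2dt^2+a^2dr^2+r^2g_{S^2},\qquad a=(1-2m/r)^{-1/2},\qquad\beta=\alpha a.\tag{2}$$

The fluid has rest-mass density $\rho$, energy density $e$, pressure $p$, radial velocity $v$ and Lorentz factor $W$. With $w=e+p$ and $u=Wv$, set

$$D=\rho W,\qquad E=e+wu^2,\qquad S=wWu,\qquad\Pi=p+wu^2.$$

The Einstein equations give

$$m'=4\pi r^2E,\qquad\beta'=4\pi ra^2(E+\Pi)\beta,\qquad m(t,0)=0,\quad\beta(t,\infty)=1,\tag{3}$$

$$\partial_tm=-4\pi r^2\beta S/a^2.\tag{4}$$

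The momentum equation is $\partial_t(r^2a^2S)+(r^2\beta\Pi)'=\beta[2rp-a^2m(E+\Pi)]$. Its weak form is

$$\Big[\int\phi r^2a^2S\,dr\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\beta G\,dr\,dt,\qquad G=r^2\phi'\Pi+2r\phi p-\phi a^2m(E+\Pi).\tag{5}$$

The gravitational and baryon masses are $M=m(t,\infty)$ and $N=\int aD\,dV$.

The equilibria lie on an isentrope $e=\bar e(\rho)$, with specific enthalpy $h=\bar e'$ and pressure $\bar p=\rho h-\bar e$. We assume:

* $\bar e$ is smooth for $\rho>0$, with $0<\rho h'\le h$ (causality) and $|\rho\bar p''|\le C\bar p'$;
* $\bar e=\rho+K\rho^\Gamma/(\Gamma-1)$ at low density, with $1<\Gamma\le2$;
* $\bar e\ge c\rho^\gamma$ for some $c>0$ and $3/2\le\gamma\le2$.

We put $\nu=3-4/\gamma\in[1/3,1]$. During the evolution the matter may heat up, and we require only

$$0\le p-\bar p(\rho)\le e-\bar e(\rho).\tag{6}$$

An ideal fluid with $3/2\le\Gamma\le2$ satisfies these assumptions with $\gamma=\Gamma$. For it, (6) says that the entropy is not below that of the equilibrium. The EOS of [7] has $\nu=1$. Note that $0\le p\le\Pi\le E$, that $2|S|\le E+\Pi$ and that $0<\beta\le1$.

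**Definition.** An *admissible solution* consists of measurable fields satisfying (3) and (6) at every time, such that:

* $m$ is continuous, with $2m<r$ for $r>0$;
* (4) holds in time-integrated form for almost every $r$;
* (5) holds for all $t_1<t_2$ and all Lipschitz $\phi(r)$ with compact support in $(0,\infty)$;
* $M$ is finite and constant, and $N(t)\ge N(0)$.

This includes ideal-fluid flows with entropy-increasing shocks. It also includes barotropic flows, for which $\rho$ is defined by $e=\bar e(\rho)$ and $N$ increases at shocks.

Our results are a priori statements about every such solution. We do not prove existence, and we do not need uniqueness. For certain EOS, smooth solutions near equilibrium were constructed by Makino [20].

### 3.1. Equilibrium models and the F-mode

A subscript $0$ denotes a Tolman–Oppenheimer–Volkoff (TOV) star with central density $\kappa$ and finite radius $R$. Set $\mu=(1-2M_0/R)^{1/2}$ and $h_0=\mu/\alpha_0$. Then $h_0=h(\rho_0)$ inside the star, while outside $1-h_0$ is comparable to $\min(r-R,1)$.

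For isentropic matter at rest, an integration by parts gives

$$\int\beta G\,dr=-\int\phi r^2\beta w\,\big[(\ln h)'+a^2(m/r^2+4\pi rp)\big]dr.\tag{7}$$

The bracket vanishes for the star. If the density is varied so that $m$ changes by $\xi$, the bracket changes to first order by $\beta_0^{-1}\mathcal L\xi$, where

$$\mathcal L\xi=(\mathcal A\xi')'+\mathcal V\xi,\qquad\mathcal A=\frac{\beta_0h'(\rho_0)}{4\pi r^2h_0^2},\qquad\mathcal V=\beta_0a_0^4\Big(\frac1{r^2}+8\pi p_0\Big).\tag{8}$$

Here $\mathcal A\xi'$ equals $\beta_0$ times the variation of $\ln h$. The radial pulsation equation [9] therefore reads $\Omega\,\partial_t^2\xi=\mathcal L\xi$, with $\Omega=a_0^4/(4\pi r^2\beta_0w_0)$.

For $\xi(0)=0$ define

$$I[\xi]=\frac12\int_0^R\mathcal A\xi'^2dr,\qquad B[\xi]=\int_0^R\beta_0\Big(\frac{a_0^2\xi\xi'}r+6\pi w_0a_0^4\xi^2\Big)dr,\qquad Q=I-B.\tag{9}$$

Since $\mathcal A\ge c/r^2$, we have $\xi^2\le Cr^3I$ and $|B|\le CI$. If also $\xi(R)=0$, an integration by parts gives $B=\frac12\int\mathcal V\xi^2dr$.

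**Lemma 1.** *The problem $\mathcal Lf=\Lambda\Omega f$, with $f(0)=f(R)=0$ and $I[f]<\infty$, has discrete spectrum. Its largest eigenvalue $\Lambda$ is simple, with an eigenfunction $f>0$ normalized by $\int\Omega f^2dr=1$. The function $\phi=f/(r^2w_0)$ is Lipschitz with $\phi(0)=0$, and $b=-(\mathcal Af')(R)$ is positive.*

*Set $x[\xi]=\int_0^R\Omega f\xi\,dr$. For $\xi$ smooth in $(0,R)$, with $\xi(0)=0$ and $\mathcal A\xi'$ bounded,*

$$\int_0^Rf\,\mathcal L\xi\,dr=\Lambda x[\xi]+b\,\xi(R).\tag{10}$$

*If the second eigenvalue $\Lambda_1$ is negative, then for all $\xi$ with $\xi(0)=0$ and $I[\xi]<\infty$,*

$$Q[\xi]\ge cI\big[\xi-x[\xi]f\big]-\tfrac12\Lambda x[\xi]^2-C|\xi(R)|\,I[\xi]^{1/2}.\tag{11}$$

*The quantities $\Lambda$, $\Lambda_1$, $b$ and $\phi$ depend continuously on $\kappa$, and all bounds are locally uniform in $\kappa$.*

*Proof.* Let $n=1/(\Gamma-1)\ge1$. The function $h_0-1$ is $C^2$ with a simple zero at $R$. Hence

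$$r^2(R-r)^{n-1}\mathcal A,\qquad r^2(R-r)^n\Omega,\qquad r^2\mathcal V,\qquad w_0/(R-r)^n$$

are positive Lipschitz functions on $[0,R]$. If $\xi$ vanishes at both ends, Cauchy–Schwarz gives $\xi^2\le Cr^3(R-r)^nI[\xi]$. By dominated convergence the embedding in $L^2(\Omega\,dr)$ is compact. Since $\mathcal V\le C\Omega$, the spectral statements follow from the usual variational theory.

At the centre $(\mathcal Af')'=O(r^{-1/2})$, so $\mathcal Af'$ is bounded and $f=O(r^3)$. At the surface suppose $f=O((R-r)^j)$. Two integrations of the equation improve $j$ to $n$ if $j>n-1$, and to $j+\frac12$ otherwise. After finitely many steps $f=O((R-r)^n)$, so $\mathcal Af'$ is Lipschitz. Integrating $f'=(\mathcal Af')/\mathcal A$ from either end shows that $f/(r^3(R-r)^n)$ is Lipschitz. This gives the claim on $\phi$.

Positivity of $f$ gives $b\ge0$. If $b=0$, the supremum $F$ of $|\mathcal Af'|$ on $[r,R]$ satisfies $F\le C(R-r)F$ near the surface, which forces $f\equiv0$. Equation (10) is Green's formula.

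For (11), write

$$\xi=x[\xi]f+\xi^\perp+\xi(R)\,(m_0-x[m_0]f)/M_0.$$

Then $\xi^\perp(R)=x[\xi^\perp]=0$, so $2Q[\xi^\perp]\ge|\Lambda_1|\int\Omega(\xi^\perp)^2dr$. With $\mathcal V\le C\Omega$ this gives $Q[\xi^\perp]\ge cI[\xi^\perp]$. Also $Q[xf+\xi^\perp]=-\frac12\Lambda x^2+Q[\xi^\perp]$. The terms containing $\xi(R)$ are $O(|\xi(R)|I^{1/2})$.

Finally, in the variable $r/R$ the four functions displayed above vary continuously with $\kappa$ and have locally bounded Lipschitz constants. The forms therefore vary continuously on a fixed Hilbert space, and so do the eigenvalues and $f$. The estimates above are locally uniform, so Arzelà–Ascoli gives continuity of $\phi$ and $\mathcal Af'$ in the supremum norm. ∎

From now on $\kappa$ ranges over a compact interval $\mathcal K$, possibly a point, on which $R<\infty$ and $\Lambda_1<0$. Thus all overtones are stable. For $r>R$ we set $f=0$ and $\phi=\phi(R)(2-r/R)_+$.

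### 3.2. Initial data and relative energy

Fix $A\ge2\sup_{\kappa,r}a_0^2$. We always assume that $a^2\le A$ *at the initial time*. The constants $c$ and $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on the EOS, $\mathcal K$, $A$ and an upper bound for $M$.

We measure the distance from the star by

$$\mathcal E=\int\beta_0X\,dV,\qquad X=T+\Phi,\qquad T=E-\bar e(D),\qquad\Phi=\bar e(D)-e_0-h_0(D-\rho_0).\tag{12}$$

Since $X=E-h_0D+p_0$, we have $\mathcal E\lesssim1$. Write $\eta=m-m_0$, $\delta M=M-M_0$ and $d=\sup_r|\eta|$. The amplitude of the F-mode and its momentum are

$$x=x[\eta],\qquad y=-\int_0^\infty\phi\,a_0^2S\,r^2dr.\tag{13}$$

Both $d$ and $x$ are continuous in time, because $m$ is continuous, monotone in $r$, and has the fixed limit $M$.

Let $\sigma=D-\rho_0$ where $|D-\rho_0|\le1$, and $\sigma=0$ elsewhere. Set $\eta_1(r)=\int_0^rh_0\sigma\,dV$.

**Lemma 2.** *We have $T\ge0$ and*

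$$S^2\le2T(E+p),\qquad\Phi\gtrsim\sigma^2+|D-\rho_0-\sigma|+\min\{(r-R)_+,1\}\,D,\tag{14}$$

$$E=e_0+h_0\sigma+O(X),\qquad p,\ \Pi=p_0+\bar p'(\rho_0)\sigma+O(X).\tag{15}$$

*Consequently,*

$$\|\sigma\|_1+\|\sigma\|_2+\|S\|_1\lesssim\mathcal E^{1/2},\qquad\eta=\eta_1+O(\mathcal E),\qquad|\eta_1|\lesssim\mathcal E^{1/2}\min(r,1)^{3/2},\tag{16}$$

*and there is a constant $C_1$ such that*

$$a^2\le A\quad\text{for } r\ge C_1\mathcal E.\tag{17}$$

*Proof.* By causality, $\bar p'\le\bar e'$ and $h/\rho$ is nonincreasing. Hence

$$0\le\bar p(D)-\bar p(\rho)\le\bar e(D)-\bar e(\rho)\le\tfrac12\rho h(\rho)u^2\le\tfrac12wu^2.$$

It follows that $T\ge\frac12wu^2+e-\bar e(\rho)$. Since $S^2=wu^2(E+p)$, this proves the bound on $S$. With (6), it also shows that $p$ and $\Pi$ differ from $\bar p(D)$ by at most $2T$.

The function $\Phi$ is the first-order Taylor remainder of $\bar e$ at $\rho_0$, plus $(1-h_0)_+D$. Its lower bound follows from convexity, because $h'$ is bounded below on bounded sets. Since $|\bar p''|\lesssim h'$, the Taylor remainder of $\bar p$ is $O(\Phi)$. This gives (15), and (16) follows by Cauchy–Schwarz.

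If $a^2>A$ at $r$, then $r\lesssim\eta\lesssim\mathcal E+(\mathcal Er)^{1/2}$. This implies (17). ∎

## 4. Results

We first prove three estimates, and then apply them to the critical solution, to the migration and to velocity perturbations.

### 4.1. Basic estimates

The first estimate controls the centre. Writing $\mathcal E_\kappa$ for the energy relative to the star $\kappa$, set

$$Z(t)=\int_0^t\inf_{\kappa\in\mathcal K}\mathcal E_\kappa(t')^\nu\,dt',\qquad k=2-2/\gamma.$$

**Lemma 3.** *Every admissible solution satisfies, for all $\delta>0$,*

$$\int_{r<\delta}aD\,dV\lesssim\delta^{1+k}+\delta\,Z(t)^{1/2}.\tag{18}$$

*Proof.* By (3) and (4),

$$|\partial_ta^2|=8\pi r\beta a^2|S|\le\beta',\qquad\int_0^\infty\beta'dr\le1.$$

The function $(a^2-A)_+$ vanishes initially. By (17) it is supported in $r\le C_1\inf_\kappa\mathcal E_\kappa$. Integration in time therefore gives

$$\int r^\nu(a^2-A)_+\,dr\lesssim Z(t).$$

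Next, $D^\gamma\lesssim\bar e(D)\le E$ implies $r^2D\lesssim r^k(r^2E)^{1/\gamma}\lesssim r^k(1+m')$. We also have the identity $am'=am/r-r(1/a)'$. Integrating by parts, and using $a\ge1$ and $2m<r$, we find

$$\int_{r<\delta}aD\,dV\lesssim\int_0^\delta r^ka\,dr\lesssim\delta^{1+k}+\Big(\int_0^\delta r^{2k-\nu}dr\Big)^{1/2}Z^{1/2}.$$

Since $2k-\nu=1$, this is (18). ∎

The bound on $\int\beta'dr$ is familiar from the Einstein–Vlasov system [21]. The integration by parts is a weighted form of the bound on proper mass by proper radius in [22].

The second estimate uses the conservation laws. Set

$$H(t)=\delta M-\mu\,(N(t)-N_0),\qquad H=H(0)\ge H(t).$$

Below, $o(\mathcal E)$ denotes a term whose ratio to $\mathcal E$ tends uniformly to zero as $\mathcal E+Z\to0$.

**Lemma 4.** *There is $c_0>0$ such that $|H|\lesssim\mathcal E(0)$ if $\mathcal E(0)\le c_0$. Moreover, at any time at which $d,Z,H\le c_0$,*

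$$c\,\mathcal E\le H+C(x^2+\delta M^2),\tag{19}$$

$$c\sup_r|\eta-xf|^2\le H+\tfrac12(\Lambda x^2-y^2)+C|\delta M|\mathcal E^{1/2}+o(\mathcal E).\tag{20}$$

*Proof.* We have $\delta M=\int(\beta_0\eta)'dr$, $\beta_0h_0=\mu a_0$ and $\beta_0'=4\pi r\mu\rho_0a_0^3$. These give the exact identity

$$H(t)=\mathcal E-\mathcal G,\qquad\mathcal G=\mu\int\big[(a-a_0)D-\rho_0a_0^3\eta/r\big]dV.\tag{21}$$

*Step 1: $\mathcal E$ is small.* Use (18) for $r<d^{1/2}$, and $|\eta|/r\le d^{1/2}$ elsewhere. This gives $|\mathcal G|\lesssim d^{1/2}$, and hence $\mathcal E\le H+Cd^{1/2}$.

*Step 2: the centre.* Let $r_1=\mathcal E^{1/2}$. By (16), $m(r_1)\lesssim\mathcal E$. Apply (18) for $r<C_1\mathcal E$. For $C_1\mathcal E<r<r_1$ use (17) and Hölder's inequality. Then

$$\int_{r<r_1}aD\,dV\lesssim\mathcal E^{1+k}+\mathcal EZ^{1/2}+m(r_1)^{1/\gamma}r_1^{3(1-1/\gamma)}\lesssim\mathcal E^{1+k/4}+\mathcal EZ^{1/2}.$$

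The term in $\rho_0\eta/r$ contributes $O(r_1^3)$. So the part of $\mathcal G$ from $r<r_1$ is $o(\mathcal E)$.

For $r>r_1$ we have $|\eta|/r\lesssim\mathcal E^{1/2}$, and a Taylor expansion of $a$ gives

$$\mathcal G=\mu\int_{r>r_1}\Big[a_0^3\frac\eta r(D-\rho_0)+\frac32a_0^5\rho_0\frac{\eta^2}{r^2}\Big]dV+o(\mathcal E).\tag{22}$$

*Step 3: the surface.* Fix a small $\ell>0$. Choose $\ell'\in(0,1)$ so that $\Phi\ge\frac12(1-\ell)h'(\rho_0)\sigma^2$ on the set

$$\{r\le R-\ell,\ |D-\rho_0|\le\ell'\}.$$

Let $\tilde\sigma$ equal $\sigma$ on this set and zero elsewhere. Put $\xi=\int_0^rh_0\tilde\sigma\,dV$ and $\mathcal T=\int\beta_0T\,dV$. Then

$$(1-\ell)I[\xi]\le\mathcal E-\mathcal T,\qquad\Delta:=\|D-\rho_0-\tilde\sigma\|_1+\sup|\eta-\xi|\le C(\ell\mathcal E)^{1/2}+C_\ell\mathcal E.$$

For the second bound, apply Cauchy–Schwarz to $\sigma$ in the shell $|r-R|<\ell$. By (14), everything else that was discarded is at most $C_\ell\Phi$.

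Replacing $(D-\rho_0,\eta)$ by $(\tilde\sigma,\xi)$ in (22) costs $O(\mathcal E^{1/2}\Delta)$. Extending the integral down to $r=0$ then costs $O(r_1^2\mathcal E)$. The resulting integral is $B[\xi]$, so for fixed $\ell$,

$$H(t)=\mathcal E-B[\xi]+O(\ell^{1/2}\mathcal E)+o(\mathcal E).\tag{23}$$

Steps 2 and 3 use only the smallness of $\mathcal E$ and $Z$. Thus (23) at $t=0$ gives $|H|\lesssim\mathcal E(0)$.

*Step 4: conclusion.* We have $x[\xi]=x+O(\Delta)$ and $\xi(R)=\delta M+O(\Delta)$. By (11),

$$B[\xi]\le(1-c)I[\xi]+C\big(x[\xi]^2+\xi(R)^2\big).$$

Insert this in (23). Taking first $\ell$ and then $c_0$ small proves (19).

By (14), (15) and the normalization of $f$,

$$y^2\le2\mathcal T\int\frac{\phi^2a_0^4(E+p)r^2}{4\pi\beta_0}dr=2\mathcal T\big(1+O(\mathcal E^{1/2})\big).$$

Hence (23) gives $H\ge\frac12y^2+Q[\xi]-C\ell^{1/2}\mathcal E-o(\mathcal E)$. Since $\ell$ is arbitrary, (11) yields (20). ∎

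The third estimate shows that the F-mode obeys its linear equation up to an error of the order of the energy, however rough the flow is.

**Lemma 5.** *Suppose $\mathcal E\le\mathcal E_+$ on $[t_1,t_2]$, where $t_2-t_1\le1$ and $\mathcal E_+>0$ is small. Then*

$$[x]_{t_1}^{t_2}=\int_{t_1}^{t_2}y\,dt+O(\mathcal E_+),\qquad[y]_{t_1}^{t_2}=\int_{t_1}^{t_2}(\Lambda x+b\,\delta M)\,dt+O(\mathcal E_+).\tag{24}$$

*Proof.* Let $\delta=C_1\mathcal E_+$ and $j_0=h_0+\bar p'(\rho_0)$. For $r\ge\delta$, Lemma 2 gives $a^2\le A$ and $\eta^2/r\lesssim\mathcal E_+$. Therefore

$$a^2=a_0^2+\frac{2a_0^4\eta_1}r+O\Big(\frac{\mathcal E_+}r\Big),\qquad a^2m=a_0^2m_0+a_0^4\eta_1+O(\mathcal E_+).$$

Since $E+\Pi=w_0+j_0\sigma+O(X)$,

$$r\big[a^2(E+\Pi)-a_0^2w_0\big]=ra_0^2j_0\sigma+2a_0^4w_0\eta_1+O\big(rX+\mathcal E_+w_0+(|\eta_1|+\mathcal E_+)|\sigma|\big).$$

By (16) and Cauchy–Schwarz, the integral of the error from $r$ to infinity is $O(\mathcal E_+/r+\mathcal E_+)$. So for $\delta\le r\le2R$,

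$$\beta=\beta_0(1+\beta_1)+O(\mathcal E_+/r),\qquad\beta_1=-4\pi\int_r^\infty\big(\tilde ra_0^2j_0\sigma+2a_0^4w_0\eta_1\big)d\tilde r=O(\mathcal E_+^{1/2}).\tag{25}$$

Let $\chi$ vanish for $r\le\delta$, equal one for $r\ge2\delta$, and be linear in between. Since $|\phi|\lesssim r$, the function $\chi\phi$ has a bounded Lipschitz constant.

*The equation for $x$.* Multiply (4) by $\chi\psi$, where $\psi=a_0^4\phi/(4\pi\beta_0)$ equals $\Omega f$ in the star. This gives

$$\frac d{dt}\int\chi\psi\eta\,dr=-\int\chi\phi a_0^2S\,\frac{\beta a_0^2}{\beta_0a^2}\,r^2dr=y+O(\mathcal E_+).$$

Here we used that the fraction is $1+O(\mathcal E_+^{1/2}+\mathcal E_+/r)$ and that $\|S\|_1\lesssim\mathcal E_+^{1/2}$. Moreover,

$$\int_R^{2R}|\eta-\delta M|\,dr\lesssim\int\min\{(r-R)_+,1\}E\,dV\lesssim\mathcal E_+.$$

Hence $\int\chi\psi\eta\,dr=x+\mathrm{const}+O(\mathcal E_+)$, which proves the first equation.

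*The equation for $y$.* Use $\chi\phi$ in (5). The integral on the left is $-y+O(\mathcal E_+)$, because $|\phi||a^2-a_0^2|\lesssim\mathcal E_+^{1/2}$ for $r\ge\delta$. On the right, the region $r<2\delta$ contributes at most $Cm(2\delta)\le C\delta$ at each time.

For $r>2\delta$ write $G=G_0+G_1+G_2$, where $G_0=O(r^2)$ is the equilibrium value and

$$G_1=(r^2\phi)'\bar p'(\rho_0)\sigma-\phi\,(a_0^2m_0j_0\sigma+a_0^4w_0\eta_1).$$

The expansions above give

$$|G_1|\lesssim r^2(|\sigma|+\mathcal E_+^{1/2}),\qquad|G_2|\lesssim r^2X+r\mathcal E_++r|\eta_1\sigma|.$$

Together with (25) and $\int\beta_0G_0\,dr=0$, this shows that the force in (5) is

$$F[\sigma]+O(\mathcal E_+),\qquad F[\sigma]=\int_0^{2R}\beta_0(G_1+\beta_1G_0)\,dr.$$

It remains to identify the linear functional $F$. By Fubini's theorem there is a weight $\varpi$ with

$$F[\sigma]+\Lambda x[\eta_1]+b\,\eta_1(\infty)=\int\varpi\sigma\,dV.$$

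For $\sigma\in C_c^\infty(0,R)$, the functional $F$ is the first variation of (7), namely $-\int f\mathcal L\eta_1dr$. By (10), $\varpi=0$ almost everywhere in $(0,R)$.

On $[R/2,\infty)$, $\varpi$ is the sum of a bounded Lipschitz function and the term $\beta_0(r^2\phi)'\bar p'(\rho_0)/(4\pi r^2)$. The latter is $O((R-r)_+)$, so the Lipschitz part vanishes at $R$. Thus $|\varpi|\lesssim\min\{(r-R)_+,1\}$, and (14) gives $\int\varpi\sigma\,dV=O(\mathcal E_+)$. Since $\eta_1=\eta+O(\mathcal E_+)$, the second equation follows. ∎

### 4.2. Critical solution

Let the star be linearly unstable, with $\Lambda=\lambda^2$ and $\lambda>0$. Define

$$z_\pm=\frac12\Big(x+\frac{b\,\delta M}{\lambda^2}\pm\frac y\lambda\Big),\qquad z=z_+(0).\tag{26}$$

Let $\varepsilon>0$ satisfy

$$\varepsilon\ge\mathcal E(0)^{1/2}+|y(0)|/\lambda+|\delta M|/\lambda^2.$$

For a fixed star we may take $\varepsilon$ comparable to $\mathcal E(0)^{1/2}$. The extra terms make our constants uniform as $\lambda\to0$. The *escape time* $\tau_\theta$ is the first time at which $|x|=\theta$.

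**Theorem 1.** *There are $\theta_0,C>0$ such that every admissible solution has the following properties.*

*(i) Set $\zeta(t)=\max\{|z|,\varepsilon^2/(\theta_0\lambda^2)\}\,e^{\lambda t}$. While the solution exists and $\zeta\le\theta_0\lambda^2$, we have $Z\le c_0/2$, $\mathcal E\le C(\varepsilon+\zeta)^2$ and*

$$|x-ze^{\lambda t}|+|y/\lambda-ze^{\lambda t}|\le C\big[\varepsilon+\lambda^{-2}(\varepsilon^2e^{\lambda t}+\zeta^2)\big].\tag{27}$$

*(ii) Suppose that*

$$\omega:=\frac\varepsilon\theta+\frac\theta{\lambda^2}+\frac{\varepsilon^2}{\lambda^2|z|}\le\frac1C,$$

*and that the solution exists up to the time $\lambda^{-1}\ln(2\theta/|z|)$. Then*

$$\tau_\theta=\frac1\lambda\Big[\ln\frac\theta{|z|}+O(\omega)\Big].\tag{28}$$

*Moreover, as $\omega\to0$,*

$$m(\tau_\theta,r)=m_0(r)+\operatorname{sgn}(z)\,\theta f(r)+o(\theta)\quad\text{uniformly in }r.\tag{29}$$

*Proof.* Fix $\bar t$ with $\zeta(\bar t)\le\theta_0\lambda^2$. By the definition of $\zeta$, for $t\le\bar t$,

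$$\varepsilon+\zeta(t)\le\theta_0\lambda^2\big(e^{-\lambda t/2}+e^{-\lambda(\bar t-t)}\big).\tag{30}$$

In particular $|H|\lesssim\varepsilon^2$ is small. Consider the largest interval in $[0,\bar t]$, starting at zero, on which

$$d\le c_0,\qquad Z\le c_0,\qquad|x|\le L(\varepsilon+\zeta).$$

These quantities are continuous. The inequalities are strict at $t=0$ if $L$ is large and $\theta_0$ is small.

On this interval (19) gives $\mathcal E\lesssim L^2(\varepsilon+\zeta)^2$. By (16) and (30),

$$d\lesssim L\theta_0,\qquad Z\lesssim(L\theta_0)^{2\nu}\lambda^{4\nu-1}\lesssim(L\theta_0)^{2\nu}.$$

On a step of length at most one, Lemma 5 and Gronwall's inequality give

$$z_\pm(t_2)=e^{\pm\lambda(t_2-t_1)}z_\pm(t_1)+O\big(L^2\lambda^{-1}(\varepsilon+\zeta(t_2))^2\big).$$

Summing the geometric series over such steps, we obtain

$$|z_+-ze^{\lambda t}|+|z_-|\le C\varepsilon+CL^2\lambda^{-2}(\varepsilon^2e^{\lambda t}+\zeta^2).$$

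The last term is at most $CL^2\theta_0\zeta$. Since $x=z_++z_-+O(\varepsilon)$, it follows that

$$|x|\le C_2(\varepsilon+\zeta)+CL^2\theta_0\zeta,$$

with $C_2$ independent of $L$. Choose $L>2C_2$, and then $\theta_0$ small. All three inequalities improve strictly, so they hold up to $\bar t$. As $y/\lambda=z_+-z_-$, this proves (i).

In case (ii) we have $\zeta=|z|e^{\lambda t}$. While $\zeta\le2\theta$, the right side of (27) is $O(\omega\theta)$. Hence $|x|$ first reaches $\theta$ when $\zeta=\theta(1+O(\omega))$, and $x$ then has the sign of $z$. This proves (28).

At that time $\mathcal E\lesssim\theta^2$, while $H$, $\Lambda x^2-y^2$ and $|\delta M|\mathcal E^{1/2}$ are all $O(\omega\theta^2)$. Also (30) holds with $\bar t=\tau_\theta$ and with $2\omega$ in place of $\theta_0$, so $Z\lesssim\omega^{2\nu}$. Now (20) gives (29). ∎

Since $f>0$, the mass inside a fixed interior sphere has increased at escape if $z>0$, and decreased if $z<0$. We call these cases *supercritical* and *subcritical*. For data in the remaining window $|z|\lesssim\varepsilon^2/\lambda^2$, part (i) still gives a lower bound on the lifetime.

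Substitution in (28) yields the scaling law.

**Corollary.** *Fix the star. Consider a family of data with $\varepsilon\lesssim\varepsilon_0+|P-P^\star|$ and*

$$z=z_1(P-P^\star)+O\big(\varepsilon_0^2+|P-P^\star|^2\big),\qquad z_1\ne0.$$

*Whenever the error term below is small, and under the existence assumption of Theorem 1(ii),*

$$\tau_\theta=-\frac1\lambda\ln|P-P^\star|+\frac1\lambda\ln\frac\theta{|z_1|}+O\Big(\theta+\frac{\varepsilon_0+|P-P^\star|}\theta+\frac{\varepsilon_0^2}{|P-P^\star|}\Big).\tag{31}$$

Here $\varepsilon_0$ measures the residual perturbation at the threshold. If the family passes through the star, then $\varepsilon_0=0$ and (31) holds all the way to $P^\star$. Otherwise it holds for $|P-P^\star|\gg\varepsilon_0^2$, which reaches far below the amplitude of the overtones.

The exponent and the additive constant are the same on both sides of the threshold. In particular, lifetimes of many e-folding times do not require the nonlinear stabilization conjectured in [7].

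### 4.3. Subcritical solutions

The critical model of [7] lies close to the maximum mass, and in this regime we can follow the evolution beyond its linear stage. We first recall some classical properties of the equilibrium sequence [10].

The functions $M_\kappa$, $N_\kappa$ and $\mu_\kappa$ are smooth, as one sees by using $h$ as the independent variable near the surface. They satisfy $\partial_\kappa M_\kappa=\mu_\kappa\partial_\kappa N_\kappa$. The function $J=\partial_\kappa m_\kappa$ obeys

$$\mathcal LJ=0,\qquad\mathcal AJ'=\beta_0\,\partial_\kappa\ln h_0,\qquad J(R)=\partial_\kappa M_\kappa.$$

Hence (10) gives

$$\Lambda\,x[J]+b\,\partial_\kappa M_\kappa=0.\tag{32}$$

Let $\kappa_m$ be a nondegenerate mass maximum at which the F-mode is neutral. Thus $\Lambda=0$ and $M_2:=-\partial_\kappa^2M_\kappa>0$ there. Since $\Lambda_1<\Lambda$, we can take for $\mathcal K$ a neighbourhood of $\kappa_m$.

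At $\kappa_m$ the function $J$ is an eigenfunction that is positive near the centre, so $J=gf$ with $g>0$. Evaluating $\mathcal AJ'$ at the surface gives $\partial_\kappa\ln\mu_\kappa=-bg$. From now on $b$ and $g$ refer to $\kappa_m$.

For a critical star with $\kappa_\star=\kappa_m+s$ and $s\to0^+$, (32) gives

$$\lambda^2\sim\frac{bM_2}g\,s,\qquad\text{that is,}\qquad\lambda\sim\Big[\frac{2M_2b^2}{g^2}(M_{\max}-M_\star)\Big]^{1/4}.\tag{33}$$

With $x$, $y$, $z$ and $\varepsilon$ measured from this star, define

$$Y=1+\frac x{gs},\qquad\hat t=\lambda t+\ln\frac{|z|}{12gs}.$$

The critical star is at $Y=1$. In the limit, the stable star with the same baryon mass is at $Y=-1$.

**Theorem 2.** *Consider a sequence of admissible solutions with $s\to0^+$, $\varepsilon=O(\lambda^3)$ and $\varepsilon^2/(\lambda^2|z|)\to0$, along which $z$ has a fixed sign. The following statements hold for as long as the solutions exist.*

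*(i) Uniformly on compact subsets of the indicated ranges,*

$$Y\to\begin{cases}1-3\,\mathrm{sech}^2(\hat t/2),&z<0,\quad\hat t\in\mathbb R,\\1+3\,\mathrm{csch}^2(\hat t/2),&z>0,\quad\hat t<0.\end{cases}\tag{34}$$

*At each such time $\mathcal E_{\kappa(t)}=O(\lambda^6)$ for some $\kappa(t)=\kappa_m+s(Y+o(1))$.*

*(ii) Suppose also that $z<0$, $N(0)=N_\star$ and $M<M_\star$. Then, for a time $c\lambda^{-6\nu}$ after $\hat t=0$,*

$$-2-o(1)\le Y<1,\qquad\mathcal E_{\kappa(t)}=O(\lambda^6).$$

*In particular, during this time $a^2\le A$ outside a radius $O(\lambda^6)$.*

*Proof.* We use all the stars $\kappa=\kappa_m+sq$ as references. The estimates below are uniform for bounded $q$.

*Step 1: conserved quantities.* We have $H_\star=O(s^3)$, and both $M-M_\star$ and $N(0)-N_\star$ are $o(s^2)$. Also $\partial_\kappa H_\kappa=-(\partial_\kappa\mu_\kappa)(N(0)-N_\kappa)$. Together with (32) and (33), this gives

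$$\Lambda_\kappa=\lambda^2(q+o(1)),\qquad b_\kappa\,\delta M_\kappa=\tfrac12gs\lambda^2\big(q^2-1+o(1)\big),$$

$$H_\kappa=H_\star+\tfrac16bgM_2s^3\big[(q-1)^2(q+2)+o(1)\big].\tag{35}$$

*Step 2: the solution stays near the sequence.* Fix $L\ge3$, and work on an initial interval on which $|Y|\le L$ and $Z\le c_0$. By (19), (16) and continuity, $d_\star=O(s)$ there. The continuity in Lemma 1 then gives

$$x_\kappa=gs\,(Y-q+o(1)).\tag{36}$$

By the intermediate value theorem, $x_\kappa$ vanishes at some $\kappa(t)$ with $q=Y+o(1)$. At that star, (19) and (35) give $\mathcal E_{\kappa(t)}\lesssim s^3$. Consequently

$$\|S\|_1\lesssim s^{3/2},\qquad dZ/dt\lesssim s^{3\nu},\tag{37}$$

with constants depending on $L$.

Define $t_0$ by $|z|e^{\lambda t_0}=\theta_1\lambda^2$, with $\theta_1$ small and fixed. By Theorem 1, $|Y-1|\le1$ and $Z\le c_0/2$ on $[0,t_0]$, and $x(t_0)$ has the sign of $z$. By (37), the bound on $Z$ cannot fail before $t_0+cs^{-3\nu}$. This interval is much longer than $1/\lambda$, since $\nu\ge1/3$.

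*Step 3: the limiting equation.* Put $V=y_\star/(gs\lambda)$. By (37) and the continuity of $\phi$ in $\kappa$, the function $V$ is bounded and $y_\kappa=gs\lambda(V+o(1))$. By (19) and (36),

$$\mathcal E_\kappa\lesssim s^2\big[(Y-q)^2+o(1)\big].$$

Sum (24) over unit time steps, using the critical star for $x$ and the star $q$ for $y$. On bounded intervals $[\hat t_1,\hat t_2]$ we obtain

$$[Y]=\int V\,d\hat t+o(1),$$

$$[V]=\int\Big[q(Y-q)+\frac{q^2-1}2\Big]d\hat t+O\big((\hat t_2-\hat t_1)\sup(Y-q)^2\big)+o(1).$$

The last integrand is $\frac12(Y^2-1)-\frac12(Y-q)^2$. Divide the interval into pieces of length $\ell$, and on each take $q$ equal to the initial value of $Y$. The total error is $O(\ell^2)+o(1)/\ell$. Let $s\to0$ and then $\ell\to0$.

Thus $(Y,V)$ has locally uniformly convergent subsequences, and every limit solves

$$\frac{d^2Y}{d\hat t^2}=\frac{Y^2-1}2,\qquad V=\frac{dY}{d\hat t}.\tag{38}$$

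By (27), the limits of $Y-1$ and $V$ both equal $12\operatorname{sgn}(z)e^{\hat t}+O(e^{2\hat t})$ as $\hat t\to-\infty$. This selects one parametrized branch of the unstable manifold of $Y=1$, namely (34). Choosing $L$ larger than the maximum modulus of that branch on the compact set considered shows that $|Y|=L$ is never reached. This proves (i).

*Step 4: confinement.* In case (ii), $H_\star=\delta M_\star$ is negative and small. If $x_\star$ vanished, (19) would give $0\le\delta M_\star+C\delta M_\star^2<0$. Hence $Y<1$ after $t_0$.

At $\kappa(t)$, (19) and (35) give $(q-1)^2(q+2)\ge-o(1)$, so $Y\ge-2-o(1)$. The bound $|Y|\le3$ is therefore never reached, and Step 2 applies until $t_0+cs^{-3\nu}$. The last assertion follows from (17). ∎

A subcritical star thus moves along the equilibrium sequence, passes the stable model, and turns back at $\kappa_m-2s$ to leading order. After rescaling, this orbit does not depend on the EOS or on the family of data. For $\Gamma=2$ the confinement in (ii) lasts at least $c\lambda^{-5}$ e-folding times.

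Equation (38) is the saddle-centre normal form. It has been obtained by formal expansion for Newtonian stellar models [23].

The same estimates apply to a fixed *stable* star. If $\Lambda<0$, then (11) gives $Q\ge cI-C\xi(R)^2$, so $x$ can be dropped from (19). For small $\mathcal E(0)$, continuity of $d$ and $Z$ then yields

$$\mathcal E(t)\lesssim\mathcal E(0)\qquad\text{for } t\le c\,\mathcal E(0)^{-\nu}.$$

For $\Gamma=2$ this time has the order of the accretion time of a central black hole of mass $\mathcal E(0)$ [24]. This suggests that the bound is optimal, although we have not proved it.

### 4.4. Perturbation of nearly-critical solutions

We finally consider the velocity perturbations studied in [7]. Fix an unstable star, and take data of size $\varepsilon_0$ with unstable component $z_0$ and with $\sup a^2$ a fixed amount below $A$. Boost each fluid element by the rapidity $U\hat v(r)$, where $\hat v$ is bounded, and solve (3) again. Then

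$$S\to S+U\hat v(E+\Pi)+O(U^2E),$$

while $E$ and $D$ change by $O(|US|+U^2E)$. By Lemma 2, the new data have $\varepsilon\lesssim\varepsilon_0+|U|$ and

$$z=z_0-\frac{\mathcal I}{2\lambda}U+O(\varepsilon_0^2+U^2),\qquad\mathcal I=\int_0^Ra_0^2f\hat v\,dr.\tag{39}$$

Since $f>0$, we have $\mathcal I>0$ for every outward profile, including the cubic one used in [7]. The Corollary then applies with

$$P=U,\qquad U^\star=\frac{2\lambda z_0}{\mathcal I},\qquad z_1=-\frac{\mathcal I}{2\lambda}.$$

Outside a window of width $O(\varepsilon_0^2)$, small kicks with $U>U^\star$ are subcritical and those with $U<U^\star$ are supercritical. This accounts for the reversal seen in [7]. It also determines both coefficients in the logarithmic dependence of the escape time on $U$.

Truncation error acts as a persistent source and is not covered by our theorems. The imaginary frequency of $0.461$ kHz quoted in [7] for a model next to the threshold gives, after multiplication by $2\pi$, $\lambda\simeq0.014\,M_\odot^{-1}$. The exponent fitted there is $0.0215\,M_\odot^{-1}$. Equation (33) offers a possible explanation of the difference, since near the maximum a slight drift in mass changes $\lambda$ considerably.

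## 5. Conclusions

We have proved the type-I lifetime law near any spherical neutron star that has one unstable mode and stable overtones, for the class of EOS in section 3. The exponent is the F-mode growth rate, and the threshold is the explicit condition $z=0$ up to a quadratic error. Shocks, surface motion and concentration at the centre do not alter these conclusions. The exponent is common to all families near a given star, but it varies from star to star and vanishes at the maximum mass.

Near that maximum we have also reduced the nonlinear dynamics of weak solutions to equation (38). This gives the migration orbit, the onset of collapse, and the long-time confinement of subcritical stars that have the critical baryon mass and a lower gravitational mass.

Several questions remain open here. We have assumed the existence of admissible solutions on the relevant time intervals, and we have not resolved the window $|z|\lesssim\varepsilon^2$. Nor have we shown that supercritical stars go on to form a horizon, or that subcritical ones eventually settle on the stable branch. For those final states we still rely on simulations such as [7].
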